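\documentclass[12pt, oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}{\large A sharp bound for intersections of conjugate Hall subgroups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\textbf{Abstract.} Let $H$ be a Hall $\pi$-subgroup of a finite group $G$, and let $r$ be the least prime outside $\pi$. We prove that $O_\pi(G)$ is an intersection of $\max\{4,r\}$ conjugates of $H$. This bound is attained for every $r$. We also prove that four conjugates suffice in every $D_\pi$-group, and that three suffice if, in addition, all nonabelian composition factors are alternating or sporadic. This answers parts (a) and (b) of Problem 20.123 in the Kourovka Notebook.

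\section{Introduction}

Let $G$ be a finite group and $\pi$ a set of primes. A subgroup $H$ of $G$ is a Hall $\pi$-subgroup if its order involves only primes from $\pi$ and its index involves none of them. The conjugates of such a subgroup intersect in $O_\pi(G)$, the largest normal $\pi$-subgroup of $G$, and we are interested in how many conjugates are needed. One says that $G$ is a $D_\pi$-group if its maximal $\pi$-subgroups are conjugate, in which case they are Hall subgroups.

D.S.~Passman \cite{Pas} showed that three Sylow $p$-subgroups suffice in a $p$-solvable group, and V.I.~Zenkov \cite{Z96} removed the solvability assumption. S.~Dolfi \cite{Dol} and E.P.~Vdovin \cite{V07} obtained the same bound for Hall $\pi$-subgroups of $\pi$-solvable groups. A solvable Hall subgroup of an arbitrary group may require five conjugates \cite{Z07}. The upper bound five for solvable Hall subgroups is studied in \cite{VZ,V13,BVZ}; the last of these papers also obtains the bound four in classical groups whose characteristic is not in $\pi$. E.P.~Vdovin and D.O.~Revin asked whether three conjugates suffice in every $D_\pi$-group \cite[Problem 18.31]{Kou}, and V.I.~Zenkov \cite{Z22} found counterexamples. Problem 20.123 of \cite{Kou} asks (a) whether four conjugates suffice, and (b) whether three suffice if the nonabelian composition factors are alternating or sporadic. Its part (c), on groups with trivial solvable radical and sporadic nonabelian composition factors, was settled by I.N.~Belousov and V.I.~Zenkov \cite{BZ}. We settle the first two parts.

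\begin{theo}\label{t:D} Let $H$ be a Hall $\pi$-subgroup of a finite $D_\pi$-group $G$.
\begin{itemize}
\item[$(1)$] There are $x,y,z\in G$ such that $H\cap H^x\cap H^y\cap H^z=O_\pi(G)$.
\item[$(2)$] If every nonabelian composition factor of $G$ is alternating or sporadic, then there are $x,y\in G$ such that $H\cap H^x\cap H^y=O_\pi(G)$.
\end{itemize}
\end{theo}

We derive (1) from a bound which holds for all Hall subgroups, solvable or not, in all finite groups.

\begin{theo}\label{t:main} Let $H$ be a Hall $\pi$-subgroup of a finite group $G$, and let $r$ be the least prime not in $\pi$. Then $O_\pi(G)$ is an intersection of $\max\{4,r\}$ conjugates of $H$. Four conjugates suffice if every composition factor $S$ of $G$ with $2,3\in\pi\cap\pi(S)$ is a $\pi$-group.
\end{theo}

Here $\pi(S)$ is the set of primes dividing $|S|$. The composition factors of a $D_\pi$-group are $D_\pi$-groups \cite[Theorem 7.7]{RV06}, and a simple $D_\pi$-group $S$ with $2,3\in\pi\cap\pi(S)$ is a $\pi$-group \cite[Lemma 4]{GRV}. So Theorem~\ref{t:D}(1) follows from the last assertion of Theorem~\ref{t:main}.

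The bound $\max\{4,r\}$ cannot be lowered for any $r$. For $r=2$ take $G=P\Sigma L_2(27)$ and $\pi=\{3,13\}$, and for $r=3$ take $G=P\Gamma L_2(32)$ and $\pi=\{2,5,31\}$. In both cases the stabilizer of a point of the projective line is a Hall $\pi$-subgroup, and $|G|$ exceeds the number of triples of distinct points. For $r\ge5$ and any $\pi$ whose least missing prime is $r$, let $G=\Sym_r\wr\Sym_2$ act on $\{1,\dots,r\}^2$. A point stabilizer is a Hall $\pi$-subgroup. Take any $r-1$ points $(a_i,b_i)$. If the $a_i$ or the $b_i$ are not distinct, then a transposition in one coordinate fixes all these points. Otherwise $b_i=a_ig$ for some $g\in\Sym_r$ and all $i$, and the points are fixed by $(a,b)\mapsto(bg^{-1},ag)$.

The index of an intersection is at most the product of the indices, so we also obtain the following.

\begin{cor} In the notation of Theorem~\ref{t:main}, $|G:O_\pi(G)|\le|G:H|^{\max\{4,r\}}$. If $G$ is a $D_\pi$-group, then $|G:O_\pi(G)|\le|G:H|^4$.
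\end{cor}

The plan of the proof resembles that in the work of N.~Yang and A.A.~Buturlakin \cite{YB} on the existence of Hall subgroups, and we use their table of non-solvable Hall subgroups. One passes to almost simple groups, treats most Hall subgroups by general arguments, and uses the arithmetic restrictions that the few remaining ones impose on $\pi$. For us the relevant restriction is that a Hall subgroup which needs many conjugates has order divisible by all small primes. The idea of counting regular orbits in the reduction is taken from \cite{VZ}, and two theorems of Z.~Halasi and K.~Podoski \cite{HP} allow us to do this without solvability. Through the results quoted below, the proof depends on the classification of finite simple groups.

\section{Preliminaries}

We assume that $\pi$ is not the set of all primes, and $r$ always denotes the least prime outside $\pi$. Let $H$ be a core-free subgroup of a finite group $A$, and let $\Omega$ be the set of right cosets of $H$. A base is a tuple of points of $\Omega$ with trivial stabilizer. We write $b(A,H)$ for the least length of a base, which is the least number of conjugates of $H$ with trivial intersection. We write $\Reg_k(A,H)$ for the number of regular orbits of $A$ on $\Omega^k$, which equals the number of regular orbits of $H$ on $\Omega^{k-1}$.

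\begin{lemma}\label{l:easy} Let $H$ be a core-free subgroup of $A$.
\begin{itemize}
\item[$(1)$] If $H\le M$ and $M$ is core-free in $A$, then $\Reg_k(A,H)\ge\Reg_k(A,M)$.
\item[$(2)$] $\Reg_{k+1}(A,H)\ge|A:H|\Reg_k(A,H)$.
\item[$(3)$] Let $n_s$ be the number of subgroups of prime order $s$ in $H$, and suppose that every nontrivial element of $H$ has at least $m$ conjugates in $A$. If $c$ is a positive integer and $\sum_s n_s\bigl((s-1)n_s/m\bigr)^c<1$, then $b(A,H)\le c+1$.
\end{itemize}
\end{lemma}

\begin{proof} For (1), lift bases from the cosets of $M$ to the cosets of $H$. For (2), append an arbitrary point to a base. Part (3) is the usual fixed point count (cf.~\cite{LS}). An element $h\in H$ of order $s$ fixes the proportion $|h^A\cap H|/|h^A|\le(s-1)n_s/m$ of the points of $\Omega$. Hence some element of $\Omega^c$ is fixed by no subgroup of prime order of $H$.
\end{proof}

\begin{lemma}\label{l:HP}\cite[Theorem 1.1 and Corollary 2.4]{HP}
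\begin{itemize}
\item[$(1)$] If $V$ is a finite vector space and $X\le GL(V)$ has order coprime to $|V|$, then some pair of vectors has trivial stabilizer in $X$.
\item[$(2)$] If $X\le\Sym_n$ has order not divisible by $r$, then there is a colouring of $\{1,\dots,n\}$ with at most $r$ colours which no nontrivial element of $X$ preserves.
\end{itemize}
\end{lemma}

By a simple group of Lie type in characteristic $p$ we mean a simple group $S=O^{p'}(\overline G_\sigma)$, where $\overline G$ is an adjoint simple algebraic group and $\sigma$ is a Steinberg endomorphism. A \emph{torus normalizer} is a subgroup $N_S(\overline T)$, where $\overline T$ is a $\sigma$-stable maximal torus of $\overline G$.

\begin{lemma}\label{l:known} The following statements hold.
\begin{itemize}
\item[$(1)$] \cite{Z96} If $H$ is a core-free Sylow subgroup of $A$, then $b(A,H)\le3$.
\item[$(2)$] \cite{Bur,BOW} Let $H$ be a core-free subgroup of an almost simple group $A$ with sporadic socle. If $H$ is solvable, then $b(A,H)\le3$. If $H$ is maximal and $(A,H)\ne(M_{24},M_{23})$, then $b(A,H)\le6$.
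\item[$(3)$] \cite[Corollary 2]{BT} Let $N$ be a torus normalizer in a simple group $S$ of Lie type in characteristic $p$. Then $N\cap N^x$ is a $p$-group for some $x\in S$, unless $(S,N)$ is one of $(PSL_3(2),7{:}3)$, $(PSU_4(2),3^3{:}\Sym_4)$, $(PSU_5(2),3^4{:}\Sym_5)$.
\end{itemize}
\end{lemma}

The next three lemmas contain what we need from the classification of Hall subgroups of simple groups. This classification is surveyed in \cite[Appendix 1]{VR11}, and its non-solvable part is tabulated in \cite[Table 1]{YB}.

\begin{lemma}\label{l:alt}\cite[Theorems 8.1 and 8.2]{VR11}, \cite{Atlas} Let $H_0$ be a proper Hall $\pi$-subgroup of a simple group $S$, and suppose that $|\pi(H_0)|\ge2$. Then $S$ is not the Tits group, and the following hold.
\begin{itemize}
\item[$(1)$] If $S=\Alt_n$, then either $n$ is prime and $H_0=\Alt_{n-1}$, or $n=7$ and $H_0$ is the stabilizer of a $3$-subset, or $n=8$ and $\pi(H_0)=\{2,3\}$.
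\item[$(2)$] Let $S$ be sporadic. If $H_0$ is non-solvable, then $2,3,5\in\pi$. If $2\in\pi$ and $3\notin\pi$, then $S=J_1$ and $H_0$ is a Frobenius group of order $56$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:def}\cite{Rev}, \cite[Theorems 8.3--8.6]{VR11} Let $H_0$ be a proper Hall $\pi$-subgroup of a simple group $S$ of Lie type in characteristic $p\in\pi$. Then $H_0$ lies in a Borel subgroup, or one of the following holds:
\begin{itemize}
\item[$(1)$] $S=PSL_n(q)$, $n$ is an odd prime, and $H_0$ is the stabilizer of a point or a hyperplane;
\item[$(2)$] $S=PSL_{2m+1}(q)$, $m\in\{2,3,5\}$, and $H_0$ is the stabilizer of a subspace of dimension $m$ or $m+1$;
\item[$(3)$] $S=PSL_5(q)$ and $H_0$ is the stabilizer of a flag whose factors have dimensions $1,2,2$ in some order;
\item[$(4)$] $S=PSL_8(q)$ and $H_0$ is the stabilizer of a $4$-space;
\item[$(5)$] $S=\Omega^\varepsilon_{2l}(q)$, $q$ is even, $l\ge3$, and $H_0$ is the stabilizer of a singular point. Here either $\varepsilon=+$ and $l$ is a Fermat prime, or $\varepsilon=-$ and $l-1$ is a Mersenne prime.
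\end{itemize}
\end{lemma}

The stabilizer of a $2$-space in $PSL_4(q)$ appears here as the case $l=3$ of (5).

If $S$ is classical, we denote by $\widetilde S$ the corresponding group $SL_n(q)$, $SU_n(q)$, $Sp_n(q)$ or $\Omega_n^\varepsilon(q)$, by $V$ its natural module, and by $K$ the full preimage of $H_0$ in $\widetilde S$.

\begin{lemma}\label{l:cross} Let $H_0$ be a Hall $\pi$-subgroup of a simple group $S$ of Lie type in characteristic $p\notin\pi$. Suppose that $H_0$ lies in no torus normalizer. Then either $S={}^2G_2(q)$ and $H_0$ is a Frobenius group of order $56$, or $2,3\in\pi$ and one of the following holds:
\begin{itemize}
\item[$(1)$] $S=PSL_2(q)$ and $H_0\simeq\Alt_4$, $\Sym_4$ or $\Alt_5$;
\item[$(2)$] $S=G_2(q)$ and $H_0\simeq G_2(2)$;
\item[$(3)$] $\widetilde S$ is $SL_n(q)$, $SU_n(q)$ or $Sp_n(q)$, $n\ge3$, and $V=V_0\oplus V_1\oplus\dots\oplus V_m$ with $m\ge1$, where $K$ fixes $V_0$ (possibly zero) and permutes the $2$-spaces $V_1,\dots,V_m$; the sum is orthogonal in the unitary and symplectic cases;
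\item[$(4)$] $\widetilde S$ is $\Omega_{11}(q)$ or $\Omega_{12}^-(q)$, and $K$ embeds in $(O_2^\pm(q)\wr\Sym_4)\times(O_1(q)\wr\Sym_3)\times O_1(q)$;
\item[$(5)$] $\widetilde S$ is $SL_4(q)$ or $SU_4(q)$ and $K\simeq4.2^4.\Alt_6$, or $(\widetilde S,K)$ is one of $(\Omega_7(q),\Omega_7(2))$, $(\Omega_8^+(q),2.\Omega_8^+(2))$, $(\Omega_9(q),2.\Omega_8^+(2).2)$.
\end{itemize}
\end{lemma}

\begin{proof} See \cite[II.5.19]{SS} if $H_0$ is a Sylow subgroup, \cite{VR02} if $2\notin\pi$, and \cite[Section 5]{RV06} if $2\in\pi$ and $3\notin\pi$. For $2,3\in\pi$, see \cite[Lemmas 3.1, 4.3, 4.4, 6.7 and Section 7]{RV10}.
\end{proof}

We call $(S,H)$ a \emph{$\pi$-pair} if $S$ is a nonabelian simple group which is not a $\pi$-group, $H$ is a $\pi$-subgroup of $\Aut(S)$, and $H_0=H\cap S$ is a Hall $\pi$-subgroup of $S$. For a $\pi$-pair we put $A=SH$, $b(H)=b(A,H)$ and $\Reg_k(H)=\Reg_k(A,H)$. The index $|A:H|=|S:H_0|$ is a $\pi'$-number greater than $1$, so it is at least $r$.

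\begin{prop}\label{p:red} Let $H$ be a Hall $\pi$-subgroup of $G$, and let $k\ge3$. Suppose that $\Reg_k(X)\ge r$ for every $\pi$-pair $(S,X)$ in which $S$ is a composition factor of $G$. Then $O_\pi(G)$ is an intersection of $k$ conjugates of $H$.
\end{prop}

\begin{proof} We may assume that $O_\pi(G)=1$. Then the Fitting subgroup of $G$ is a $\pi'$-group, and no component of $G$ is a $\pi$-group. Let $F=F^*(G)$ and $N=F/\Phi(F)$. We have
$$N=W\times S_1\times\dots\times S_n,$$
where $W$ is a direct product of elementary abelian $\pi'$-groups and the $S_i$ are the simple quotients of the components. A quasisimple group and its simple quotient have the same prime divisors, so no $S_i$ is a $\pi$-group. The order of an automorphism of $F$ acting trivially on $N$ divides a power of $|\Phi(F)|$, and $C_G(F)=Z(F)$. Since $\Phi(F)$ and $Z(F)$ are $\pi'$-groups, $H$ acts faithfully on $N$.

The image of $H\cap F$ in $N$ is $J=J_1\times\dots\times J_n$, where $J_i$ is a Hall $\pi$-subgroup of $S_i$. The group $H$ acts by conjugation on the set of right cosets of $J$ in $N$. We identify this set with $\Delta=W\times\Delta_1\times\dots\times\Delta_n$, where $\Delta_i$ is the set of right cosets of $J_i$ in $S_i$. If $x\in F$ and $h\in H\cap H^x$, then $x^hx^{-1}\in H\cap F$, so $h$ fixes the point of $\Delta$ determined by $x$. It therefore suffices to find an element of $\Delta^{k-1}$ with trivial stabilizer in $H$.

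Let $X_i$ be the group of automorphisms of $S_i$ induced by $N_H(S_i)$. Then $X_i\cap S_i=J_i$, so $(S_i,X_i)$ is a $\pi$-pair, and $X_i$ acts on $\Delta_i$ as it does on its own cosets in $S_iX_i$. Thus $X_i$ has at least $r$ regular orbits on $\Delta_i^{k-1}$. Take one index $i$ from each $H$-orbit on $\{1,\dots,n\}$ and give $r$ of these regular orbits the colours $1,\dots,r$. Translating by $H$, we obtain an $H$-invariant colouring in which every $\Delta_j^{k-1}$ has one regular $X_j$-orbit of each colour.

By Lemma~\ref{l:HP}(2), there is a colouring $\kappa$ of $\{1,\dots,n\}$ such that every element of $H$ preserving $\kappa$ normalizes all $S_j$. Choose $\delta_j\in\Delta_j^{k-1}$ of colour $\kappa(j)$. Lemma~\ref{l:HP}(1), applied to each Sylow subgroup of $W$, gives $w\in W^{k-1}$ with stabilizer $C_H(W)$. An element of $H$ fixing $(w,\delta_1,\dots,\delta_n)$ centralizes $W$ and preserves $\kappa$. So it normalizes each $S_j$ and fixes $\delta_j$, and hence centralizes $S_j$. This element centralizes $N$ and is trivial.
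\end{proof}

The next lemma takes care of outer automorphisms.

\begin{lemma}\label{l:out} Let $(S,H)$ be a $\pi$-pair. If $H_0\cap H_0^x=1$ for some $x\in S$, then $\Reg_4(H)\ge r$.
\end{lemma}

\begin{proof} Put $D=H\cap H^x$. Then $D\cap S=1$, so $|D|\le|\Out(S)|$. For $y\in S$, let $\tau_y=(H,Hx,Hy,Hxy)$. If $a\in A$ maps $\tau_y$ to $\tau_z$, then $a$ and $yaz^{-1}$ lie in $D$, whence $y^az^{-1}\in D\cap S=1$. Thus $\Reg_4(H)$ is at least the number of regular orbits of $D$ acting on $S$ by conjugation.

Let $\mu$ be the least index of a proper subgroup of $S$. Then $|\Out(S)|\le2\mu/3$. For $\mu\ge20$ this follows from the bound $|\Out(S)|\le3\log_2\mu$ of \cite[Lemma 7.7]{GMP}, and for $\mu<20$ it can be read from \cite{Atlas}. A nontrivial element of $D$ centralizes at most $|S|/\mu$ elements of $S$. Hence at least $|S|/3$ elements lie in regular orbits, and the number of these orbits is at least $|S|/(3|D|)\ge|S|/(2\mu)$. Finally, let $s\in\pi(S)\setminus\pi$. By Burnside's normal complement theorem, a subgroup of order $s$ is not maximal in $S$. So $|S|/\mu\ge2s\ge2r$.
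\end{proof}

Now let $(S,H)$ be a $\pi$-pair satisfying (3), (4) or (5) of Lemma~\ref{l:cross}. Then $p\ge5$, and $H$ and $K$ are $p'$-groups. In the orthogonal case, the long root subgroups of $\widetilde S$ correspond to the totally singular $2$-spaces. In the other cases they are the groups of transvections with a given centre and axis. Two long root subgroups generate either a $p$-group or a fundamental subgroup $L\simeq SL_2(q)$. For such $L$ we have $V=[V,L]\oplus C_V(L)$. In the orthogonal case $[V,L]$ is a nondegenerate $4$-space and a sum of two natural $L$-modules; otherwise it is the natural $L$-module.

Call a fundamental subgroup $L$ \emph{marked} if there is an element $y\in(K\cap L)\setminus Z(L)$. Such an element is semisimple, so
\begin{equation}\label{e:y}
[V,y]=[V,L],\qquad C_V(y)=C_V(L),\qquad y\text{ has no eigenvalue }\pm1\text{ on }[V,y].
\end{equation}

\begin{lemma}\label{l:root} If some long root subgroup $X$ of $\widetilde S$ lies in no marked subgroup, then $b(H)\le4$.
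\end{lemma}

\begin{proof} We use bars for images in $S$. Take $1\ne t\in X$, put $D=H\cap H^{\bar t}$, and let $h\in D$. Then $\bar t^{\,h}\,\bar t^{-1}\in H\cap S=H_0$. Since $p\ge5$, the element $\bar t^{\,h}$ is the image of an element $t_1$ of a long root subgroup $X_1$, and $y=t_1t^{-1}\in K$. If $\gen{X,X_1}$ is a $p$-group, then $y=1$. Otherwise $\gen{X,X_1}$ is a fundamental subgroup which is not marked, so $y$ lies in its centre. As $t$ and $t_1=yt$ are $p$-elements, again $y=1$. Thus $D$ centralizes $\bar t$.

It follows that $D$ normalizes the parabolic subgroup $N_S(\overline X)$ and its unipotent radical $R$. Since $C_{\Aut(S)}(R)$ is a $p$-group \cite[Theorem 2.6.5]{GLS}, the $p'$-group $D$ acts faithfully on $R$, and hence on $R/\Phi(R)$. By Lemma~\ref{l:HP}(1), $C_D(u)\cap C_D(v)=1$ for some $u,v\in R$. If $d\in D\cap H^u$, then $u^du^{-1}\in H\cap R=1$, and the same holds for $v$. Therefore $D\cap H^u\cap H^v=1$.
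\end{proof}

\section{Proof of Theorem~\ref{t:main}}

By Proposition~\ref{p:red} and Lemma~\ref{l:easy}(2), it suffices to prove the following for every $\pi$-pair $(S,H)$:
\begin{equation}\label{e:goal}
\Reg_4(H)\ge r\ \text{ if }6\nmid|H_0|,\qquad\Reg_r(H)\ge r\ \text{ if }6\mid|H_0|.
\end{equation}
If $6$ divides $|H_0|$, then $r\ge5$. Since $|A:H|\ge r$, Lemma~\ref{l:easy}(2) shows that each of the following conditions implies \eqref{e:goal}:
\begin{itemize}
\item $b(H)\le3$ or, more generally, $\Reg_4(H)\ge r$;
\item $6$ divides $|H_0|$ and $b(H)\le r-1$, for example $b(H)\le4$;
\item $6$ divides $|H_0|$ and $\Reg_j(H)\ge j$ for some $j$ with $1\le j\le r$.
\end{itemize}
By Lemma~\ref{l:known}(1), we may assume that $|\pi(H)|\ge2$. If $\Out(S)$ is a $2$-group, this implies $|\pi(H_0)|\ge2$. In particular, $S$ is not the Tits group.

Let $S=\Alt_n$, and apply Lemma~\ref{l:alt}(1). If $H_0=\Alt_{n-1}$, then $r=n$ and $b(H)\le n-1$. If $n=7$ and $H_0$ is the stabilizer of a $3$-subset, then $\{1,4,5\}$, $\{2,4,6\}$, $\{3,5,6\}$ is a base. In the remaining case we regard $\Alt_8$ as $\Omega_6^+(2)$; it is covered by Case 2 below.

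Let $S$ be sporadic. If $H_0$ is solvable, then so is $H$, and $b(H)\le3$ by Lemma~\ref{l:known}(2). Otherwise $r\ge7$ by Lemma~\ref{l:alt}(2). A maximal subgroup of $A$ containing $H$ is then core-free and has odd index, so $b(H)\le6$ by Lemmas~\ref{l:known}(2) and~\ref{l:easy}(1).

From now on, $S$ is a group of Lie type over $\F_q$, where $q=p^f$, and $S\not\simeq\Alt_5,\Alt_6$. The groups $PSL_2(7)\simeq PSL_3(2)$ and $PSp_4(3)\simeq PSU_4(2)$ satisfy $|\pi(S)|=3$ and $|\Out(S)|=2$. So one of their two characteristics lies in $\pi$, and we take it as $p$.

\medskip

\textbf{1.} Let $p\in\pi$, and let $H_0$ lie in a Borel subgroup $B$.

Let $U^-=O_p(B)=O_p(H_0)$, and let $U=(U^-)^x$ be an opposite Sylow $p$-subgroup. The group $D=H\cap H^x$ lies in the common normalizer $M$ of $U$ and $U^-$ in $\Aut(S)$. The cosets $Hu$ with $u\in U$ are distinct, and $Hud=Hu^d$ for $d\in D$. Considering the tuples $(H,Hx,Hu,Hv)$, we see that $\Reg_4(H)$ is at least the number of regular orbits of $M$ on $U\times U$.

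We have $M=T\rtimes E$, where $T$ is the group of diagonal automorphisms and $E$ is generated by the standard field and graph automorphisms \cite[Section 2.5]{GLS}. Let $U_2$ be the intersection of $U$ with the product of the root subgroups of $\overline G$ for the positive nonsimple roots. Then $U/U_2=F_1\oplus\dots\oplus F_l$, where the $F_i$ are finite fields indexed by the $\sigma$-orbits on the nodes of the Dynkin diagram, and $T$ acts faithfully as $F_1^\times\times\dots\times F_l^\times$. Hence the stabilizer in $M$ of $\bar u=(1,\dots,1)$ is $E$.

Choose $i$ so that $F_i$ is as large as possible and, if $S$ has graph automorphisms, one of them moves $i$. Let $\bar v$ have a generator of $F_i^\times$ in position $i$ and zeros elsewhere. If $S=D_4(q)$, put in addition $1$ at one of the other two end nodes; here $q>2$, since otherwise $H$ is a $2$-group. An element of $E$ fixing $\bar v$ fixes all positions, so it is a field automorphism. It is trivial on $F_i$, and hence trivial. Therefore the $|U_2|^2$ pairs lying over $(\bar u,\bar v)$ belong to distinct regular orbits of $M$.

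In particular, $b(H)\le4$, and we may assume that $6\nmid|H_0|$. If $S$ is a Suzuki group, then $5$ divides $|S:B|=q^2+1$, so $r\le5<|U_2|^2$. Otherwise $6$ divides $|S|$, so $r\le3$, and we are done unless $U_2=1$, that is, $S=PSL_2(q)$. In that case the pairs $(1,\lambda)$ with $\F_p(\lambda)=\F_q$ give one regular orbit for each monic irreducible polynomial of degree $f$ over $\F_p$. Since $q\ge7$, there are at least three such polynomials unless $q=8$. If $q=8$, then $3\notin\pi$, so $A=S$. This group is sharply $3$-transitive on the cosets of $B$, and $b(H)\le3$.

\medskip

\textbf{2.} Let $p\in\pi$, and let $H_0$ satisfy one of (1)--(5) of Lemma~\ref{l:def}.

Here $6$ divides $|H_0|$. As $H$ normalizes $H_0$, Lemma~\ref{l:easy}(1) allows us to work with subspaces and flags instead of cosets. We may also conjugate $H$ by a graph automorphism. In (1)--(4), let $\lambda$ be a generator of $\F_q^\times$.

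Suppose that (1) holds. We may assume that $H\le P\Gamma L_n(q)$ fixes a point. Every prime $s\le n$ divides $|SL_{n-1}(q)|$, and hence $|H_0|$, so $r\ge n+2$. The pointwise stabilizer of the standard frame of $n+1$ points is the group of field automorphisms. If $q=p$, this gives $b(H)\le n+1$. Otherwise $q\ge4$. Appending to the frame a point $(1:\lambda:*:\dots:*)$ or $(0:1:\lambda:0:\dots:0)$, we get $\Reg_{n+2}(H)\ge q^{n-2}+1\ge n+2$.

Suppose that (2) or (3) holds, with $m=2$ in (3). We may assume that either $H\le P\Gamma L_{2m+1}(q)$ fixes an $m$-space, or $m=2$ and $H$ stabilizes a flag consisting of a $2$-space and a $3$-space. We show that $\Reg_5(H)\ge5$. Take a basis $z,x_1,\dots,x_m,y_1,\dots,y_m$ of $V$, put $x_0=y_0=z$, and define
$$U_1=\gen{x_i},\qquad U_2=\gen{y_i},\qquad U_3=\gen{x_i+y_{i-1}},\qquad U_4=\gen{y_i+x_{i-1}},$$
where each span is taken over $1\le i\le m$. We claim that any $g\in GL(V)$ fixing these four subspaces is scalar.

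If $Z\le U_2$ is spanned by consecutive vectors $y_i$, then $U_1\cap(Z+U_3)$ and $U_1\cap(Z+U_4)$ are spanned by the corresponding vectors $x_{i+1}$ and $x_{i-1}$, respectively, with indices outside $\{1,\dots,m\}$ omitted. The symmetric statement holds for $Z\le U_1$. Starting from $U_1$ and $U_2$, we find that $g$ fixes $\gen{x_1,\dots,x_i}$ and $\gen{x_i,\dots,x_m}$ for all $i\ge1$, and likewise for the $y_i$. So $x_1,\dots,x_m,y_1,\dots,y_m$ are eigenvectors of $g$. Put $U_j'=U_j\cap(U_1+U_2)$ for $j=3,4$. Then
$$U_1+U_2=\gen{x_1}\oplus U_3'\oplus\gen{y_1}\oplus U_4'.$$
Write $zg=cz+w$ with $w\in U_1+U_2$. From $(x_1+z)g\in U_3$ we get $w\in\gen{x_1}\oplus U_3'$, and similarly $w\in\gen{y_1}\oplus U_4'$. Thus $w=0$ and $g$ is diagonal. Invariance of $U_3$ and $U_4$ now forces all diagonal entries to be equal, which proves the claim.

The stabilizer of $(U_1,\dots,U_4)$ in $P\Gamma L(V)$ is therefore the group of field automorphisms. Let $U_5$ be the row space of a matrix $(I_m\mid Y)$ with $Y_{11}=\lambda$. The $q^{m(m+1)-1}>5$ choices of $Y$ give bases in distinct orbits. In the case of flags, extend each $U_i$ to a flag $U_i<W_i$, taking $W_1=U_1+\gen{y_1}$ and $W_2=U_2+\gen z$. A duality fixing the first two flags would map $U_1\cap W_2=0$ to $W_1+U_2\ne V$, which is impossible. So we again have bases in distinct orbits.

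Suppose that (4) holds. Since $5$ divides $|SL_4(q)|$, we have $r\ge7$, and it suffices to find a base of six $4$-spaces. Write $V=\F_q^4\oplus\F_q^4$. For a matrix $Y\in M_4(\F_q)$, put $V(Y)=\{(e,eY)\mid e\in\F_q^4\}$. Let $C$ be the subgroup of $\Aut(S)$ fixing each of $V(0)$, $V(I)$ and $0\oplus\F_q^4$. The collineations in $C$ are induced by the maps $g\oplus g$ with $g\in\Gamma L_4(q)$. The group $C$ also contains the standard symplectic polarity, which sends $V(Y)$ to $V(Y^\top)$. Thus $C$ acts faithfully on the subspaces $V(Y)$, through automorphisms and anti-automorphisms of the ring $M_4(\F_q)$. Let $J$ be a nilpotent Jordan block of size $4$. The matrices $J$, $J^\top$ and $\lambda JJ^\top$ generate this ring, so no nontrivial automorphism fixes all three. An anti-automorphism fixing $J$ and $J^\top$ sends $\lambda JJ^\top$ to a scalar multiple of $J^\top J$, and hence moves it. So $b(H)\le6$.

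Suppose that (5) holds. The order of $H_0$ is even and divisible by $q^{2i}-1$ for $1\le i\le l-2$, so $r\ge2l-1$. We show that $\Reg_{2l-1}(H)\ge2l-1$. Since $S\ne\Omega_8^+(q)$, all automorphisms of $S$ are induced by semisimilarities of the $2l$-dimensional quadratic space $(V,Q)$. This space contains three mutually orthogonal hyperbolic pairs $e_i,f_i$, $i=1,2,3$. Take $\lambda\ne1$ with $\F_2(\lambda)=\F_q$, and a basis $x_1,\dots,x_{2l-3}$ of $Z=\gen{e_1,f_1,e_3}^\perp$ such that
$$x_1=e_2+f_2,\qquad x_2=e_2+\lambda f_2,\qquad x_3=e_3.$$
For $x\in Z$, the vector $v(x)=f_1+x+Q(x)e_1$ is singular, $(e_1,v(x))=1$, and $(v(0),v(x))=Q(x)$. The $2l-1$ vectors $e_1,v(0),v(x_1),\dots,v(x_{2l-3})$ form a basis of $e_3^\perp$.

Let $g$ be a semisimilarity, with multiplier $\nu$ and field automorphism $\theta$, which fixes the corresponding points. Scale $g$ so that $e_1g=e_1$. Then $g$ multiplies each of the other basis vectors by $\nu$, and hence $\nu^2Q(x_i)=\nu Q(x_i)^\theta$. Taking $i=1,2$, we get $\nu=1$ and $\theta=1$. So $g$ is an isometry which is trivial on $e_3^\perp$. Then $f_3g=f_3+ce_3$, where $c=Q(f_3g)=0$, and $g=1$. Thus our points form a base.

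The point $\gen{e_1}$ is orthogonal to no other point of this base, whereas $v(0)\perp v(x_3)$. Hence the setwise stabilizer of the base induces an intransitive subgroup of $\Sym_{2l-1}$. Its index is at least $2l-1$, so the orderings of the base lie in at least $2l-1$ regular orbits.

\medskip

\textbf{3.} Let $p\notin\pi$, and let $H_0$ lie in a torus normalizer $N$.

If $(S,N)=(PSU_5(2),3^4{:}\Sym_5)$, then $|H_0|=3^5\cdot5$, because $|H_0|$ is odd and $|\pi(H_0)|\ge2$. This is impossible, as $\Sym_5$ has no subgroup of order $15$. The other two exceptions in Lemma~\ref{l:known}(3) are excluded by our choice of $p$. Since $H_0$ is a $p'$-group, we get $H_0\cap H_0^x=1$ for some $x\in S$, and Lemma~\ref{l:out} applies.

It remains to consider the subgroups listed in Lemma~\ref{l:cross}.

\medskip

\textbf{4.} Let $p\notin\pi$, and let $S$ be ${}^2G_2(q)$, $G_2(q)$ or $PSL_2(q)$.

We use Lemma~\ref{l:easy}(3) with the following numbers. Those for $\Alt_4$ do not exceed those for $\Sym_4$.
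\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Group&$n_2$&$n_3$&$n_5$&$n_7$&$\sum_s(s-1)n_s^2$\\ \hline
$2^3{:}7$&7&0&0&8&433\\ \hline
$G_2(2)$&315&364&0&288&861881\\ \hline
$\Sym_4$&9&4&0&0&113\\ \hline
$\Alt_5$&15&10&6&0&569\\ \hline
\end{tabular}
\end{center}
The number of $S$-conjugates of a nontrivial semisimple element of ${}^2G_2(q)$, $G_2(q)$ or $PGL_2(q)$ is at least $m=q^3+1$, $q^3(q^3-1)$ or $q(q-1)/2$, respectively. If $m$ exceeds the entry for $H_0$ in the last column, then $b(S,H_0)\le2$ and Lemma~\ref{l:out} applies. This is so for ${}^2G_2(q)$, where $q\ge27$. It is also so for the other two groups if $q\ne p$, because then $q\ge25$, and $q\ge49$ when $H_0\simeq\Alt_5$.

Let $q=p$. If $S=G_2(q)$, then $H=H_0$ and $m\ge15500$. The sum in Lemma~\ref{l:easy}(3) with $c=3$ is less than $1/2$, so $b(H)\le4$. If $S=PSL_2(q)$, then $q\ge11$ and $m\ge55$. Being a $p'$-subgroup of $PGL_2(q)$ which contains $\Alt_4$, the group $H$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$. In the first two cases, $c=3$ gives $b(H)\le4$. In the last case $r\ge7$, and $c=5$ gives $b(H)\le6$.

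\medskip

\textbf{5.} Let $p\notin\pi$, and let $H_0$ satisfy (3), (4) or (5) of Lemma~\ref{l:cross}.

By Lemma~\ref{l:root}, it suffices to find a long root subgroup which lies in no marked subgroup.

Suppose that (3) holds. Let $V'$ be the sum of the $V_i$ with $i\ne1$. Consider a transvection $t\in\widetilde S$ with $[V,t]=\gen{v_1+v'}$, where $0\ne v_1\in V_1$ and $0\ne v'\in V'$. Assume that $t$ lies in a marked subgroup $L$, and let $y$ be as in \eqref{e:y}, so that $\dim[V,y]=2$. If $y$ permutes $j\ge2$ of the $V_i$ cyclically, then its fixed space on their sum has dimension at most $2$. This forces $j=2$ and $y^2=1$ on that sum, so $y$ has the eigenvalue $-1$, contrary to \eqref{e:y}. Hence $y$ fixes $V_1$ and $V'$. Since $v_1+v'\in[V,y]$, we obtain $[V,y]=\gen{v_1,v'}$. Consequently,
\begin{equation}\label{e:v}
V_1=\gen{v_1}\oplus C_{V_1}(y),\qquad C_{V_1}(y)\le C_V(t),\qquad v_1y=\lambda v_1\text{ for some }\lambda\ne\pm1.
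\end{equation}
We now choose $t$ so that \eqref{e:v} is impossible. In the linear case, let $t$ have axis $\gen{v_1}\oplus V'$. In the symplectic and unitary cases with $n\ge4$, let both $v_1$ and $v'$ be isotropic. Then $V_1\cap C_V(t)=\gen{v_1}$, which contradicts \eqref{e:v}.

If $\widetilde S=SU_3(q)$, then $K$ fixes $V_1$ and induces a $p'$-group on the points of $V_1$. This group is cyclic, dihedral, $\Alt_4$, $\Sym_4$ or $\Alt_5$, the last only if $q\ge7$. The number of points fixed by some element of order greater than $2$ is at most $32$ for $\Alt_5$, and at most $14$ otherwise. There are $q^2-q$ nonisotropic points in $V_1$, and $q\ge5$, so one of them, say $\gen{v_1}$, is fixed by no such element. Choose $v'\in V'$ so that $v_1+v'$ is isotropic. Then \eqref{e:v} is again impossible.

Suppose that (4) or (5) holds. By \eqref{e:y}, the fundamental subgroups in which a given $y\in K$ is a noncentral element together contain at most $q+1$ long root subgroups in the linear and unitary cases. In the orthogonal case they contain at most $2(q+1)$, the number of totally singular $2$-spaces in $[V,y]$. Write the total number of long root subgroups as $(q+1)\rho$. It suffices to show that $\rho>|K|$ and $\rho>2|K|$, respectively. In (5), comparison of the $5$-parts of $|K|$ and $|\widetilde S|$ excludes $q=5,7,11$, so $q\ge13$.

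For $SL_4(q)$ and $SU_4(q)$ we have $\rho\ge(q^2-q+1)(q^2+1)\ge26690>23040=|K|$. For $\Omega_{2l+1}(q)$ and $\Omega_{2l}^\varepsilon(q)$, the number $\rho$ equals
$$\frac{(q^{2l}-1)(q^{2l-2}-1)}{(q^2-1)^2}\qquad\text{and}\qquad\frac{(q^l-\varepsilon)(q^{2l-2}-1)(q^{l-2}+\varepsilon)}{(q^2-1)^2},$$
respectively. So $\rho>q^{2n-8}$ in all our cases, where $n=\dim V$. For $n=7,8,9$, the number $2|K|$ equals $2903040$, $696729600$, $1393459200$, which is less than $13^6$, $13^8$, $13^{10}$, respectively. For $n=11,12$, we have $2|K|\le73728(q+1)^4<q^{14}$, since $q\ge5$.

This establishes \eqref{e:goal} in all cases and completes the proof of Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:D}(2)}

By Proposition~\ref{p:red} and the facts on $D_\pi$-groups quoted after Theorem~\ref{t:main}, it suffices to prove that $\Reg_3(H)\ge r$ for every $\pi$-pair $(S,H)$ such that $S$ is alternating or sporadic and $6\nmid|H_0|$. Since $6$ divides $|S|$, we have $r\le3$. By Lemma~\ref{l:easy}(2), we may assume that $b(H)\ge3$.

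Let $r=2$. Then $H$ has odd order, and Lemmas~\ref{l:known} and~\ref{l:alt} give $b(H)=3$. Take a base $(\alpha,\beta,\gamma)$. No element of the stabilizer of $\alpha$ interchanges $\beta$ and $\gamma$, because this stabilizer has odd order. So $(\alpha,\gamma,\beta)$ lies in a second regular orbit.

Let $r=3$. If $S=J_1$ and $H=2^3{:}7$, then Lemma~\ref{l:easy}(3) with $m=1463$ and $c=1$ gives $b(H)\le2$, contrary to our assumption. Hence $H$ is a Sylow $2$-subgroup of $A$ by Lemma~\ref{l:alt}. Let $P\le\Sym_4$ be the symmetry group of a square. In the product action of $A\wr P$ on $\Omega^4$, a point stabilizer is a Sylow $2$-subgroup. By Lemma~\ref{l:known}(1), there is a base of length three. Its coordinates are four elements of $\Omega^3$, each lying in a regular $A$-orbit. Every colouring of the vertices of a square with two colours is preserved by a nontrivial element of $P$. So if these four triples lay in at most two $A$-orbits, then such an element, multiplied by a suitable element of $A^4$, would fix the base. Therefore $\Reg_3(H)\ge3$, as required.

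\end{document}
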